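\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Mav}{\operatorname{Mav}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Wandering domains with maverick sets of positive capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the non-escaping boundary points of an escaping wandering domain can have positive logarithmic capacity when seen from the domain. This gives a negative answer to a question of Bishop, and to its extension to maverick points by Mart\'i-Pete, Rempe and Waterman. Every compact subset of the circle of length zero can consist of such points, for an entire function of any finite order $\rho\ge1/2$. By contrast, the capacity is zero whenever the iterates have bounded valence on the domain.
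\end{abstract}

\maketitle

\section{Introduction}

A \emph{wandering domain} of a transcendental entire function $f$ is a Fatou component $U$ whose forward images lie in pairwise distinct Fatou components. It is \emph{escaping} if the orbits in $U$ tend to infinity, and \emph{oscillating} if they are unbounded without tending to infinity.

The spherical distance $\operatorname{dist}^\#$ between two orbits in $U$ tends to zero, and one would like to know how far this persists on $\partial U$. For instance, Rippon asked whether every boundary point of a bounded escaping wandering domain escapes \cite[Problem 2.94]{HL}. Mart\'i-Pete, Rempe and Waterman \cite{MRW} showed that the answer is negative, and gave a name to the exceptional points.

\begin{defn}[Maverick points]
Let $U$ be a wandering domain of $f$ and let $z_0\in U$. A point $z\in\partial U$ is \emph{maverick} if
$$\limsup_{n\to\infty}\operatorname{dist}^\#\big(f^n(z),f^n(z_0)\big)>0 .$$
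If $\phi\colon\D\to U$ is a conformal isomorphism, $\Mav(f,\phi)$ is the set of $\xi\in\partial\D$ at which the radial limit of $\phi$ exists and is a maverick point.
\end{defn}

When $U$ is escaping, the maverick points are exactly the non-escaping points of $\partial U$. Rippon and Stallard \cite{RS11} proved that in this case they have harmonic measure zero. Results for other wandering domains were obtained in \cite{OS} and \cite{BEFRS}. The best general bounds that we know of are the following.

\begin{thm}[{\cite[Theorems 1.11 and 1.13]{MRW}}]\label{thm:MRW}
The maverick points of a wandering domain of a transcendental entire function have harmonic measure zero. Conversely, if $\Xi\subset\partial\D$ is compact and has zero logarithmic capacity, then $\D$ is a wandering domain of some transcendental entire function for which all points of $\Xi$ are maverick.
\end{thm}

This leaves a gap between length zero and capacity zero. The next question is \cite[Question 1.12]{MRW}, where the escaping case is attributed to Bishop.

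\begin{question}\label{qu:Bishop}
Does $\Mav(f,\phi)$ have zero logarithmic capacity for every simply connected wandering domain?
\end{question}

We know of no earlier answer. In this paper we show that the answer is negative, and that the outcome depends on the valence of the iterates.

\begin{mainthm}
Let $\Xi\subset\partial\D$ be a countable union of compact sets of length zero, let $\rho\in[1/2,\infty)$, and let $(d_m)_{m\ge0}$ be positive integers tending to infinity. Then there are an entire function $f$ of order $\rho$, a wandering domain $U$ of $f$ bounded by a $C^\infty$ Jordan curve, and a conformal isomorphism $\phi\colon\D\to U$ such that
\begin{itemize}
\item $\Xi\subset\Mav(f,\phi)$;
\item $f^m$ is at most $d_m$-to-one on $U$, for every $m$.
\end{itemize}
The domain $U$ can be chosen to be escaping or oscillating.

On the other hand, if the iterates of a transcendental entire function $f$ have bounded valence on a simply connected wandering domain $\phi(\D)$, then $\Mav(f,\phi)$ has zero logarithmic capacity.
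\end{mainthm}

In particular $\Mav(f,\phi)$ can have Hausdorff dimension one in every arc. Together with the first part of Theorem~\ref{thm:MRW}, the Main Theorem closes the gap described above.

\begin{cor}
A compact set $\Xi\subset\partial\D$ is contained in $\Mav(f,\phi)$ for some $f$ and $\phi$ if and only if it has length zero.
\end{cor}

The examples in \cite{MRW} come from Arakelyan's theorem, which gives no bound on their growth. The Main Theorem shows that Rippon's question also has a negative answer for functions of finite order. Among functions of positive lower order, the value $1/2$ cannot be decreased in the escaping case (Remark~\ref{rem:order}).

Our construction adapts the idea with which Benini, Potthink and Raissy \cite{BPR} obtained a non-bulging Baker domain. They follow an orbit of a map close to the translation by one. Far along this orbit they use Runge's theorem to add a term that cancels the translation, so that selected nearby points return to a bounded set, and they repeat this infinitely often. We do the same in one variable, with the selected points on the boundary of a domain. Two further ingredients are needed. Before each return, a finite Blaschke product gathers the selected points into one short arc; this is what allows sets of positive capacity. Moreover, the cancelling terms have exponential type, and they are placed so far away that their sum has finite order.

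Several other ideas are borrowed. The use of approximation to construct wandering domains goes back to Eremenko and Lyubich \cite{EL}. As in \cite{BT}, we put $\partial U$ in the Julia set by sending nearby points to an attracting basin. As in \cite{MRW}, we stretch images of $U$ along thin corridors. Non-injective models of wandering dynamics are realised in \cite{EMR}, which contains a result related to Lemma~\ref{lem:stable}. A different way of controlling the order in such constructions is used in \cite{EGP}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts about capacity, Blaschke products and maps close to a translation. Section~\ref{sec:zero} treats the case of bounded valence. Section~\ref{sec:positive} contains the construction of the examples.

\subsection*{Notation}
We write $\D(a,r)$ for the open disk with center $a$ and radius $r$, and $\D=\D(0,1)$. An entire function is \emph{real} if it maps $\R$ to $\R$. A compact set is \emph{full} if its complement is connected. Finite Blaschke products are assumed to be non-constant.

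\section{Preliminaries: Capacity, Blaschke products, Near-translations}\label{sec:prelim}

\subsection{Capacity}
Let $c^*$ be the outer logarithmic capacity on $\partial\D$, normalised as the reciprocal of the minimal energy. It is countably subadditive, and its null sets are the sets of zero logarithmic capacity \cite[Chapter 2]{EKMR}. We need Beurling's weak-type inequality.

\begin{lem}[{\cite[Section 3.2]{EKMR}}]\label{lem:Beurling}
There is a constant $A_0$ with the following property. If $g$ is holomorphic in $\D$, if $t>0$, and if $X\subset\partial\D$ is the set where $g$ has a radial limit $g(\xi)$ with $|g(\xi)-g(0)|>t$, then
$$c^*(X)\le \frac{A_0}{t^2}\iint_\D|g'|^2\,dx\,dy .$$
\end{lem}

\subsection{Blaschke products}
The first lemma is a classical construction.

\begin{lem}\label{lem:gather}
Let $X\subset\partial\D$ be compact and of length zero, and let $I\subset\partial\D$ be an open arc containing $1$. Then there is a finite Blaschke product $b$ with $b(0)=0$ and $b(X)\subset I$.
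\end{lem}

\begin{proof}
Cover $X$ by a finite union $X'$ of disjoint non-degenerate closed arcs of total length $2\pi a$, with $a>0$ so small that $I$ contains the closed arc of length $2\pi a$ centered at $1$. Put
$$g(z)=\frac1{2\pi}\int_{X'}\frac{\xi+z}{\xi-z}\,|d\xi| .$$
Then $0<\Re g<1$ on $\D$ and $g(0)=a$. We have $\Re g\to1$ at interior points of $X'$, $\Re g\to0$ at points of $\partial\D\setminus X'$, and $|\Im g|\to\infty$ at the endpoints of the arcs. So $g$ maps $\D$ properly onto the strip $\{0<\Re w<1\}$.

The line $\{\Re w=1\}$ has harmonic measure $a$ in this strip, seen from the point $a$. Hence there is a conformal map $\tau$ from the strip onto $\D$ with $\tau(a)=0$ that sends this line to the arc of length $2\pi a$ centered at $1$. The proper map $b=\tau\circ g$ is the required Blaschke product.
\end{proof}

\begin{lem}\label{lem:stable}
Let $b$ be a finite Blaschke product, and let $G_\nu$ be holomorphic functions converging to $b$ uniformly on a neighbourhood of $\cD$. Then for large $\nu$ there are conformal maps $\sigma_\nu$, converging to the identity uniformly on a fixed neighbourhood of $\cD$, such that $G_\nu\circ\sigma_\nu$ is a Blaschke product of the same degree as $b$.
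\end{lem}

\begin{proof}
Fix $r>1$ close to $1$ and let $\Omega_\nu=\{z\in\D(0,r): |G_\nu(z)|<1\}$. For each $t<1$ close to $1$ and all large $\nu$, we have $\D(0,t)\subset\Omega_\nu\subset\D(0,1/t)$, and $G_\nu$ has exactly $\deg b$ zeros in $\Omega_\nu$, all of them in $\D(0,t)$. Every component of $\Omega_\nu$ is mapped properly onto $\D$, and so contains a zero. Thus $\Omega_\nu$ is connected. It is simply connected by the maximum principle.

By Carath\'eodory's kernel theorem, the Riemann maps $\sigma_\nu\colon\D\to\Omega_\nu$ with $\sigma_\nu(0)=0$ and $\sigma_\nu'(0)>0$ tend to the identity locally uniformly. The maps $b_\nu=G_\nu\circ\sigma_\nu$ are Blaschke products of degree $\deg b$ and tend to $b$ in $\D$. Their zeros tend to those of $b$, so $b_\nu\to b$ uniformly near $\cD$.

Since $b'\ne0$ on $\partial\D$, we can cover $\partial\D$ by finitely many small disks $V$ of equal radius, centered on $\partial\D$, such that $b$ is injective on the concentric disks of twice the radius. For large $\nu$, a branch of $G_\nu^{-1}\circ b_\nu$ is defined on $V$ and tends to the identity there. It agrees with $\sigma_\nu$ on a small disk in $V\cap\D$, hence on all of $V\cap \D$. These branches extend $\sigma_\nu$ as required.
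\end{proof}

\subsection{Near-translations}
From now on $\rho\in[1/2,\infty)$ is fixed.

\begin{lem}\label{lem:F0}
There is a real, even, entire function $F_0$ with $F_0(0)=0$ and
$$F_0(w)=w+1+O(|w|^{-4})\qquad\text{as }\Re w\to+\infty,\ |\Im w|\le2,$$
which has exponential type if $\rho=1/2$, and order $2\rho$ if $\rho>1/2$.
\end{lem}

\begin{proof}
Let $G(w)=\gamma\int_0^w(\sin t/t)^6\,dt$, with $\gamma>0$ chosen so that $G(x)\to1$ as $x\to+\infty$. Then $G$ is odd and of exponential type, and $G(w)=1+O(|w|^{-5})$ in the half-strip. For $\rho=1/2$ take $F_0(w)=G(w)^2+wG(w)$.

For $\rho>1/2$ add the term $w^2E_{1/\rho}(-w^2)^3$, where $E_{1/\rho}(z)=\sum_n z^n/\Gamma(1+n/\rho)$ is the Mittag-Leffler function. Recall that $E_{1/\rho}$ has order $\rho$ and is $O(1/|z|)$ in a sector around the negative real axis.
\end{proof}

Given $x_0>0$ and $0<\theta\le1$, put $H_\theta=\{w:\Re w\ge x_0,\ |\Im w|\le\theta\}$.

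\begin{defn}
A pair $(F,\theta)$ is \emph{admissible} if $F$ is a real, even, entire function and
$$\sup_{w\in H_\theta}|w|^2\big(|F(w)-w-1|+|F'(w)-1|\big)<1 .$$
\end{defn}

We fix $x_0\ge1000$ so large that $(F_0,1)$ is admissible. This is possible by Lemma~\ref{lem:F0} and Cauchy's estimate.

\begin{lem}\label{lem:orbits}
Let $(F,\theta)$ be admissible. For $w\in H_{\theta/2}$ and $j\ge0$ we have
$$|F^j(w)-w-j|\le\tfrac1{100},\qquad \Im F^j(w)=\kappa\Im w\quad\text{with }|\log\kappa|\le\tfrac1{100}.$$
Moreover, $F^j-j$ converges uniformly on $H_{\theta/2}$ to an injective map $\Phi$.
\end{lem}

\begin{proof}
Put $w_j=F^j(w)$ and $a_j=(x_0+j/2)^{-2}$, so that $\sum_ja_j<3/1000$. If $w_0,\dots,w_j\in H_\theta$, then $\Re w_j\ge x_0+j/2$ and
$$|w_{j+1}-w_j-1|\le a_j,\quad |F'(w_j)-1|\le a_j,\quad|\Im w_{j+1}-\Im w_j|\le a_j|\Im w_j| .$$
The last inequality follows by integrating $F'-1$ from $\Re w_j$ to $w_j$, since $F$ is real. By induction the orbit stays in $H_\theta$, and the two estimates and the convergence follow. We also get $|(F^j)'-1|<1/2$ on the convex set $H_{\theta/2}$, and so $|\Phi(w)-\Phi(w')|\ge|w-w'|/2$.
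\end{proof}

The returning domains will be placed in thin sets whose integer translates are pairwise disjoint. For $\Im w>0$ put $u(w)=\Re w+\log\Im w$. For $\ell\ge x_0+4$ and $c\in\R$, consider the Jordan domain $S$ and the closed Jordan domain $S^*$ given by
\begin{align*}
S&=\{w: x_0+1<\Re w<\ell,\ |u(w)-c|<1/8\},\\
S^*&=\{w: x_0\le\Re w\le\ell+1,\ |u(w)-c|\le1/4\}.
\end{align*}
We call $S$ a \emph{$\theta$-band ending at $\ell$} if $S^*\subset H_{\theta/2}$. For given $\theta$ and $\ell$, this holds once $c$ is sufficiently negative.

\begin{lem}\label{lem:stretch}
Let $S$ be a band ending at $\ell$ and let $0\le r<1$. There is a conformal map $\omega$, defined near $\cD$, such that $\omega(\cD)\subset S$, $\Re\omega(1)<x_0+2$, and $\Re\omega(z)>\ell-1$ for $|z|\le r$.
\end{lem}

\begin{proof}
Let $\sigma\colon\D\to S$ be a conformal isomorphism whose continuous extension satisfies $\Re\sigma(1)=x_0+1$ and $\Re\sigma(-1)=\ell$. The maps $M_a(z)=(z-a)/(1-az)$ fix $1$, and tend to $-1$ locally uniformly in $\D$ as $a\to1^-$. Take $\omega(z)=\sigma(M_a(sz))$, choosing first $a<1$ and then $s<1$ close to $1$.
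\end{proof}

\section{Maverick sets of zero capacity}\label{sec:zero}

Here we prove the last assertion of the Main Theorem. Like the harmonic measure estimates in \cite{RS11,MRW}, it rests on the fact that the images of a wandering domain are disjoint.

\begin{thm}\label{thm:zero}
Let $U$ be a simply connected wandering domain of a transcendental entire function $f$, and let $\phi\colon\D\to U$ be a conformal isomorphism. Suppose that there is $d$ such that every iterate of $f$ is at most $d$-to-one on $U$. Then $\Mav(f,\phi)$ has zero logarithmic capacity.
\end{thm}

\begin{proof}
Choose a closed disk $\overline{\D(a,r)}\subset U$ and put $M(z)=r/(z-a)$. For $n\ge1$ the functions $g_n=M\circ f^n\circ\phi$ map $\D$ onto pairwise disjoint subsets of $\D$, and each is at most $d$-to-one. Therefore
\begin{equation}\label{eq:area}
\sum_{n\ge1}\iint_\D|g_n'|^2\,dx\,dy\le\pi d .
\end{equation}
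Let $X_{n,t}$ be the set where $g_n$ has a radial limit with $|g_n(\xi)-g_n(0)|>t$. By Lemma~\ref{lem:Beurling} and \eqref{eq:area} we have $\sum_nc^*(X_{n,t})<\infty$. By subadditivity, the set $X_t$ of points lying in infinitely many $X_{n,t}$ has zero capacity.

If $\xi\in\Mav(f,\phi)$, then $g_n$ has the radial limit $M(f^n(\phi(\xi)))$ at $\xi$. Since $M$ is a homeomorphism of the sphere, $|g_n(\xi)-g_n(0)|$ does not tend to zero. Thus $\Mav(f,\phi)\subset\bigcup_{k\ge1}X_{1/k}$, which has zero capacity.
\end{proof}

\section{Maverick sets of positive capacity}\label{sec:positive}

We now prove the first part of the Main Theorem. Write $\Xi=\bigcup_{k\ge1}\Xi_k$, where $\Xi_1\subset\Xi_2\subset\cdots$ are compact sets of length zero, and put
$$\Lambda(w)=\exp\big(|w|\log^2(2+|w|)\big).$$
We first construct an even function of order $2\rho$, and then divide by its symmetry. The properties we need are listed in the following lemma.

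\begin{lem}\label{lem:key}
There are an even entire function $F$, integers $0=t_0<t_1<\cdots$, and a $C^\infty$ embedding $\psi\colon\cD\to\C$, holomorphic in $\D$, such that:
\begin{enumerate}
\item $|F-F_0|\le\Lambda$ on $\C$, and $F(x)=O(x)$ as $x\to+\infty$;
\item for all $m\ge0$, the map $F^m\circ\psi$ has positive real part and is at most $d_m$-to-one on $\cD$;
\item every point of $\psi(\partial\D)$ is a limit of points with bounded orbit;
\item $|F^{t_k}\circ\psi|<x_0+3$ on $\Xi_k$ for odd $k$, and $F^{t_k}\circ\psi\to\infty$ on $\D$ as $k\to\infty$ through odd values.
\end{enumerate}
In addition we can require either that $F^m\circ\psi\to\infty$ on $\D$ as $m\to\infty$ (the escaping case), or that $|F^{t_k}\circ\psi|<x_0+3$ on $\cD$ for all even $k\ge2$ (the oscillating case).
\end{lem}

\begin{proof}[Proof of the Main Theorem]
Since $F$ is even, there is an entire function $f$ with $f(w^2)=F(w)^2$. Then $f^m(w^2)=F^m(w)^2$ for all $m$, and the order of $f$ is half that of $F$.

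If $\rho>1/2$, then $f$ has order $\rho$ by (1) and Lemma~\ref{lem:F0}. If $\rho=1/2$, its order is at most $1/2$. Suppose that it is smaller. The function $(f(z)-f(0))/z$ is bounded on the positive real axis by (1), so it is constant by Wiman's theorem. Then $F^2$ is a polynomial of degree at most two, and the even function $F$ is constant. This contradicts (4). So $f$ has order $\rho$ in both cases, and in particular it is transcendental.

Put $\phi(z)=\psi(z)^2$ and $U=\phi(\D)$. Squaring is injective on the right half-plane. So by (2), $\phi$ is a $C^\infty$ embedding of $\cD$, and $f^m$ is at most $d_m$-to-one on $U$. Moreover, the iterates of $f$ omit the negative real axis on $U$, and hence $U$ lies in the Fatou set.

Suppose that a disk centered on $\partial U$ lies in the Fatou set. By (4) and normality, all of its points have unbounded orbits, which contradicts (3). Thus $U$ is a Fatou component. Since it is bounded, each $f^m(U)$ is a bounded Fatou component. Their union is unbounded by (4), so $U$ is not preperiodic. It is therefore a wandering domain, and it is escaping or oscillating according to the case chosen in Lemma~\ref{lem:key}.

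Finally, let $\xi\in\Xi$. By (4), along odd $k$ the sequence $f^{t_k}(\phi(\xi))$ is bounded, while $f^{t_k}(\phi(0))\to\infty$. So $\phi(\xi)$ is maverick. The last assertion of the Main Theorem is Theorem~\ref{thm:zero}.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. The function $F$ will be a limit of functions obtained from the next lemma, which prescribes one return.

\begin{lem}\label{lem:step}
Let $(F,\theta)$ be admissible, let $S$ be a $\theta$-band, and let $0<2\theta'<\min_{S^*}\Im w$. Let $N\subset S$ be a full compact set, let $\Psi$ be holomorphic near $N$, and let $\epsilon>0$. Then for every sufficiently large integer $n$ there is an admissible pair $(\widetilde F,\theta')$ such that:
\begin{enumerate}
\item[(i)] $|\widetilde F-F|\le\epsilon$ on $\D(0,1/\epsilon)$, and $|\widetilde F-F|\le\epsilon\Lambda$ on $\C$;
\item[(ii)] $|\widetilde F^j(w)-w-j|<1$ for $w\in N$ and $0\le j\le n$, and $\widetilde F^n$ is injective near $N$;
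\item[(iii)] $|\widetilde F^{n+1}-\Psi|<\epsilon$ on $N$.
\end{enumerate}
\end{lem}

Notice that $\theta'$ does not depend on $\Psi$. We may therefore let $\Psi$ take values in a $\theta'$-band and apply the lemma again.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\mathcal X$ be the space of pairs $(F,\psi)$, where $F$ is entire and $\psi\in C^\infty(\cD)$ is holomorphic in $\D$. Give it a complete metric inducing locally uniform convergence in $F$ and $C^\infty$ convergence in $\psi$. For every $k\ge0$ we construct
\begin{itemize}
\item an admissible pair $(F_k,\theta_k)$, a $\theta_k$-band $S_k$ and an integer $t_k$,
\item conformal maps $\psi_k$ and $\omega_k$ defined near $\cD$, with $\omega_k(\cD)\subset S_k$,
\item a finite Blaschke product $\beta_k$ with $\deg\beta_k\le d_m$ for all $m\ge t_k$,
\item a closed neighbourhood $\mathcal U_k$ of $(F_k,\psi_k)$ in $\mathcal X$ of diameter at most $2^{-k}$,
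\end{itemize}
such that $\mathcal U_{k+1}\subset\mathcal U_k$ and
\begin{equation}\label{eq:factor}
F_k^{t_k}\circ\psi_k=\omega_k\circ\beta_k\qquad\text{near }\cD .
\end{equation}

For $k=0$ take $\theta_0=1$, $t_0=0$, any $1$-band $S_0$, an affine map $\psi_0=\omega_0$ of $\cD$ into $S_0$, and $\beta_0(z)=z$. Since $F_0(0)=F_0'(0)=0$, there is a disk $D_0$ centered at $0$ with $F_0(\overline{D_0})\subset D_0$. Choose $\mathcal U_0$ so small that all of its elements satisfy
\begin{equation}\label{eq:U0}
F(\overline{D_0})\subset D_0\qquad\text{and}\qquad|\psi'-\psi_0'|<|\psi_0'|/2\ \text{ on }\cD .
\end{equation}
Suppose now that the objects with index $k$ have been constructed.

\smallskip\noindent\emph{The target of the next return.}
Choose $\theta_{k+1}$ with $0<2\theta_{k+1}<\min_{S_k^*}\Im w$, and a $\theta_{k+1}$-band $S_{k+1}$ ending at $x_0+k+4$. We choose a conformal map $\omega_{k+1}$ with $\omega_{k+1}(\cD)\subset S_{k+1}$, and a finite Blaschke product $b$, such that $T=\omega_{k+1}\circ b\circ\beta_k$ satisfies
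\begin{equation}\label{eq:stretch}
\Re T(z)>k+1\ \text{ for }|z|\le\tfrac{k}{k+1},\qquad|T|<x_0+3\ \text{ on }\Xi_{k+1}.
\end{equation}
To do so, apply Lemma~\ref{lem:stretch} with $r=\max_{|z|\le k/(k+1)}|\beta_k(z)|$ to obtain $\omega_{k+1}$. Let $I$ be an open arc containing $1$ on which $\Re\omega_{k+1}<x_0+2$. The set $\beta_k(\Xi_{k+1})$ is compact and has length zero, so Lemma~\ref{lem:gather} gives a Blaschke product $b$ mapping it into $I$. Since $|b(z)|\le|z|$ in $\D$, we get \eqref{eq:stretch}.

There is one exception. In the oscillating case with $k+1$ even, we take $b(z)=z$ and let $\omega_{k+1}$ be an affine map of $\cD$ into $S_{k+1}\cap\{\Re w<x_0+2\}$. In place of \eqref{eq:stretch} we then have
\begin{equation}\label{eq:return}
|T|<x_0+3\ \text{ on }\cD .
\end{equation}

\smallskip\noindent\emph{Points with bounded orbit.}
We have $|\beta_k|>1$ outside $\cD$. So by \eqref{eq:factor} there is $\tau>1$ such that, for all $\xi\in\partial\D$,
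$$|\psi_k(\tau\xi)-\psi_k(\xi)|<\tfrac1{k+1}\qquad\text{and}\qquad F_k^{t_k}(\psi_k(\tau\xi))\in S_k\setminus\omega_k(\cD).$$
Put $Y_k=\{\psi_k(\tau\xi):\xi^{k+1}=1\}$. Let $N_k\subset S_k$ be the union of $\omega_k(\overline{\D(0,s)})$ and of small closed disks centered at the points of $F_k^{t_k}(Y_k)$. Here $s>1$ is close to $1$ and the pieces are pairwise disjoint, so $N_k$ is full. Define
$$\Psi=\omega_{k+1}\circ b\circ\omega_k^{-1}\ \text{ near }\omega_k(\overline{\D(0,s)}),\qquad \Psi=0\ \text{ near the small disks}.$$

\smallskip\noindent\emph{The next function.}
Apply Lemma~\ref{lem:step} to $(F_k,\theta_k)$, $S_k$, $\theta'=\theta_{k+1}$, $N_k$ and $\Psi$, with $\epsilon=1/\nu$. This gives functions $\widetilde F_\nu$ and integers $n_\nu$, which we choose to tend to infinity. By (i), $\widetilde F_\nu^{t_k}\to F_k^{t_k}$ locally uniformly. By (iii) and \eqref{eq:factor},
$$G_\nu:=\omega_{k+1}^{-1}\circ\widetilde F_\nu^{\,t_k+n_\nu+1}\circ\psi_k\longrightarrow b\circ\beta_k$$
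uniformly on a neighbourhood of $\cD$. Let $\sigma_\nu$ be given by Lemma~\ref{lem:stable}. For a large value of $\nu$ we set
$$F_{k+1}=\widetilde F_\nu,\quad t_{k+1}=t_k+n_\nu+1,\quad\psi_{k+1}=\psi_k\circ\sigma_\nu,\quad\beta_{k+1}=G_\nu\circ\sigma_\nu .$$
Then \eqref{eq:factor} holds for $k+1$. The degree of $\beta_{k+1}$ does not depend on $\nu$, so for large $\nu$ it is at most $d_m$ for all $m\ge t_{k+1}$. For large $\nu$ we also have
\begin{equation}\label{eq:increment}
|F_{k+1}-F_k|\le2^{-k-1}\Lambda,
\end{equation}
and the pair $(F,\psi)=(F_{k+1},\psi_{k+1})$ lies in the interior of $\mathcal U_k$ and has the following properties:
\begin{enumerate}
\item[(a)] $F^{t_k}(\psi(\cD))$ lies in the interior of $N_k$, and $|F^j(w)-w-j|<1$ for $w\in N_k$ and $0\le j<t_{k+1}-t_k$;
\item[(b)] $F^{t_{k+1}}(Y_k)\subset D_0$;
\item[(c)] $T=F^{t_{k+1}}\circ\psi$ satisfies \eqref{eq:stretch}, or \eqref{eq:return} in the exceptional case;
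\item[(d)] $F^{t_{k+1}-t_k-1}$ is injective on $N_k$, and $F^{t_{k+1}}$ is at most $(\deg\beta_{k+1})$-to-one on $\psi(\cD)$.
\end{enumerate}

These properties hold for all pairs close to $(F_{k+1},\psi_{k+1})$. For (a), (b) and (c) this is continuity. The first half of (d) persists because, by (ii), the injectivity holds on a neighbourhood of $N_k$. For the second half, take $s'>1$ close to $1$ and put $V=\psi_{k+1}(\D(0,s'))$. By \eqref{eq:factor}, the curve $F_{k+1}^{t_{k+1}}(\partial V)$ avoids $\omega_{k+1}(\cD)$ and winds $\deg\beta_{k+1}$ times around it. For a nearby pair we have $\psi(\cD)\subset V$, and $F^{t_{k+1}}(\partial V)$ winds the same number of times around each point of $F^{t_{k+1}}(\psi(\cD))$. The argument principle gives the claim.

We choose $\mathcal U_{k+1}\subset\mathcal U_k$ so small that all of its elements satisfy (a)--(d). This ends the inductive step.

\smallskip\noindent\emph{The limit.}
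The pairs $(F_k,\psi_k)$ converge to a pair $(F,\psi)$ that lies in every $\mathcal U_k$. The function $F$ is even, and $\psi$ is a $C^\infty$ embedding by \eqref{eq:U0}. Property (1) follows from \eqref{eq:increment} and from the inequality $|F_k(x)-x-1|<1$ for $x\ge x_0$.

Let $t_k\le m<t_{k+1}$. By (a),
\begin{equation}\label{eq:between}
\Re F^m(\psi(z))>\Re F^{t_k}(\psi(z))-1>x_0\qquad\text{for }z\in\cD .
\end{equation}
By (a) and (d), the map $F^m\circ\psi$ is at most $(\deg\beta_k)$-to-one, and $\deg\beta_k\le d_m$. This proves (2).

The points of $Y_k$ have bounded orbits by (b) and \eqref{eq:U0}, and the sets $Y_k$ accumulate at every point of $\psi(\partial\D)$. This proves (3). Property (4) and the statement for the oscillating case follow from (c). In the escaping case, (c) and \eqref{eq:between} give $\Re F^m(\psi(z))>k-1$ whenever $k\ge1$, $m\ge t_k$ and $|z|\le1-1/k$. Hence $F^m\circ\psi\to\infty$ on $\D$.
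\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We add to $F$ a term that replaces $w+1$ by a polynomial in $w-n$ on $S^*+n$, and that is negligible on the earlier translates of $S^*$. Constants denoted by $C$ do not depend on $n$.

\smallskip\noindent\emph{Step 1: two approximations that do not depend on $n$.}
Let $\Phi$ be the map from Lemma~\ref{lem:orbits}. That lemma shows that, for $w\in S$ and $j\ge0$, the point $F^j(w)-j$ lies in
$$\{\zeta:x_0+\tfrac12\le\Re \zeta\le\ell+\tfrac12,\ |u(\zeta)-c|\le\tfrac15\},$$
which is a compact subset of the interior of $S^*$. So there is $\delta>0$ with
\begin{equation}\label{eq:margin}
\D(F^j(w),\delta)\subset S^*+j\subset H_\theta\qquad\text{for }w\in S,\ j\ge0 .
\end{equation}
The set $\Phi(N)$ is full and lies in the upper half-plane. Apply Runge's theorem on its union with its mirror image, and replace the resulting polynomial $P$ by $\frac12\big(P(\zeta)+\overline{P(\bar\zeta)}\big)$. This gives a real polynomial $P$ such that
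\begin{equation}\label{eq:P}
|P\circ\Phi-\Psi|<\epsilon/2\quad\text{on }N .
\end{equation}
Put $p=\max\{1,\deg P\}$. Next, let
$$E=\Big\{x+iy:\ |y|\le\max\big\{2\theta',\min\{1,e^{c-1/2-x}\}\big\}\Big\}.$$
This closed set contains the strip $\{|\Im\zeta|\le2\theta'\}$ and the sets $S^*-j$ for $j\ge1$. It is disjoint from $S^*$, and both $E$ and $S^*$ lie in $\{|\Im\zeta|\le1\}$. We claim that there are a real entire function $Q$ and a constant $A>0$ with
\begin{equation}\label{eq:Q}
|Q|\le\tfrac1{50}\text{ on }E,\qquad|Q-1|\le\tfrac1{50}\text{ on }S^*,\qquad|Q(\zeta)|\le Ce^{A|\Im\zeta|}\text{ on }\C .
\end{equation}

Indeed, the union of $E\cup\{\infty\}$, $S^*$ and the mirror image of $S^*$ is a compact subset of the sphere. Its complement has two components, which contain $3i$ and $-3i$. By Runge's theorem, some polynomial in $1/(\zeta-3i)$ and $1/(\zeta+3i)$ is within $1/100$ of $0$ on $E$, and within $1/100$ of $1$ on $S^*$ and its mirror image. In this polynomial, replace $1/(\zeta\mp3i)$ by the entire function
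$$\frac{1-(\cos\zeta/\cosh3)^L}{\zeta\mp3i}.$$
This function is bounded by a multiple of $e^{L|\Im\zeta|}$. Since $|\cos\zeta|\le\cosh1$ on $\{|\Im\zeta|\le1\}$, it tends to $1/(\zeta\mp3i)$ uniformly on this strip as $L\to\infty$. Taking $L$ large and symmetrising as before, we obtain \eqref{eq:Q}.

\smallskip\noindent\emph{Step 2: the cancelling term.}
The quantity to be cancelled has size $n$, so the accuracy in \eqref{eq:Q} has to be improved. For this we use the standard majority polynomials
$$s_m(x)=\sum_{j=m}^{2m-1}\binom{2m-1}{j}x^j(1-x)^{2m-1-j}.$$
They satisfy $s_m(1-x)=1-s_m(x)$ and
\begin{equation}\label{eq:sm}
|s_m(x)|\le(5|x|)^m\ \text{ if }|x|\le\tfrac1{16},\qquad|s_m(x)|\le(1+2|x|)^{2m}\ \text{ for all }x\in\C .
\end{equation}
Given a large $n$, put $J=\lfloor\sqrt n\rfloor$, $m=\lceil(p+5)\log n\rceil$, and
$$q(\zeta)=Q(\zeta)\Big(\frac{\sin(\zeta/J)}{\zeta/J}\Big)^{J},\qquad h(\zeta)=s_m(q(\zeta))\,\big(P(\zeta)-\zeta-n-1\big).$$
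We define
$$\Delta(w)=h(w-n)+h(-w-n),\qquad\widetilde F=F+\Delta .$$
The function $\widetilde F$ is real, even and entire.

Since $|\sin t/t|\le e^{|\Im t|}\min\{1,1/|t|\}$, we have
\begin{equation}\label{eq:q}
|q(\zeta)|\le|Q(\zeta)|\,e^{|\Im\zeta|}\min\{1,J/|\zeta|\}^J .
\end{equation}
In particular $|q|\le e/50<1/16$ on $E$. As $n\to\infty$ we have $q\to Q$ locally uniformly, so $|q-1|\le1/16$ on $S^*$ for large $n$. Since $(5/16)^m\le e^{-m}\le n^{-p-5}$, it follows from \eqref{eq:sm} that
\begin{equation}\label{eq:boost}
|s_m\circ q|\le n^{-p-5}\ \text{ on }E,\qquad|s_m\circ q-1|\le n^{-p-5}\ \text{ on }S^* .
\end{equation}

Let $Z=\{\zeta:|\zeta|\ge n/2,\ |\Im\zeta|\le J\}$. On $Z$ we have $J/|\zeta|\le3(n+|\zeta|)^{-1/2}$. So for large $n$, \eqref{eq:Q} and \eqref{eq:q} give
$$|q(\zeta)|\le C\big(3e^{A+1}(n+|\zeta|)^{-1/2}\big)^J\le\frac1{16(n+|\zeta|)}\qquad\text{on }Z .$$
Hence $|s_m(q(\zeta))|\le(n+|\zeta|)^{-p-5}$ on $Z$. Points of $E\setminus Z$ satisfy $|\zeta|<n/2$, and $|P(\zeta)-\zeta-n-1|\le C(n+|\zeta|)^p$ everywhere. Together with \eqref{eq:boost}, this shows that for large $n$
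\begin{align}
|h(\zeta)|&\le(n+|\zeta|)^{-4}&&\text{for }\zeta\in E\cup Z,\label{eq:small}\\
|h(\zeta)-(P(\zeta)-\zeta-n-1)|&\le n^{-4}&&\text{for }\zeta\in S^*.\label{eq:active}
\end{align}
If $\Re w>0$ and $|\Im w|\le1$, then $-w-n\in Z$. Since $n+|w\pm n|\ge\max\{n,|w|\}$, we deduce from \eqref{eq:small} that
\begin{equation}\label{eq:Delta}
|\Delta(w)|\le2\max\{n,|w|\}^{-4}\qquad\text{if }\Re w>0\text{ and }w-n\in E .
\end{equation}

\smallskip\noindent\emph{Step 3: admissibility and growth.}
For $w\in H_{\theta'}$, the estimate \eqref{eq:Delta} holds on $\D(w,\theta')$. By Cauchy's estimate, $|w|^2(|\Delta(w)|+|\Delta'(w)|)\le Cn^{-2}$ on $H_{\theta'}$. Since $\theta'<\theta$, the pair $(\widetilde F,\theta')$ is admissible for large $n$.

If $|w|\le J$, then $\pm w-n\in Z$, and so $|\Delta(w)|\le2n^{-4}$. If $|w|>J$, then $n<(|w|+1)^2$, and so $m\le C\log|w|$. By \eqref{eq:Q}, \eqref{eq:sm} and \eqref{eq:q} we then have
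$$|\Delta(w)|\le C(n+|w|)^p\exp\big(Cm(1+|w|)\big)\le\exp\big(C|w|\log|w|\big).$$
As $J\to\infty$ with $n$, these two bounds give (i) for large $n$.

\smallskip\noindent\emph{Step 4: the orbit of the band.}
Let $w\in S$ and $e_j=|\widetilde F^j(w)-F^j(w)|$. Suppose that $j<n$ and $e_j<\delta$. By \eqref{eq:margin} we have $\widetilde F^j(w)-n\in S^*-(n-j)\subset E$, and $|F'|\le1+(x_0+j)^{-2}$ on $\D(F^j(w),\delta)$. So \eqref{eq:Delta} gives
$$e_{j+1}\le\big(1+(x_0+j)^{-2}\big)e_j+2n^{-4}.$$
Since $e_0=0$ and $\prod_j(1+(x_0+j)^{-2})<2$, induction shows that $e_j\le4n^{-3}<\delta$ for $0\le j\le n$, when $n$ is large. With Lemma~\ref{lem:orbits} this gives the inequality in (ii).

It also shows that $\zeta_n(w):=\widetilde F^n(w)-n$ lies in $S^*$, and that $\zeta_n\to\Phi$ uniformly on $S$ as $n\to\infty$. Since $\Phi$ is injective, $\widetilde F^n$ is injective near $N$ for large $n$. This proves (ii).

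Finally, by the admissibility of $(F,\theta)$, \eqref{eq:small} and \eqref{eq:active},
$$\widetilde F^{n+1}(w)=F(n+\zeta_n(w))+h(\zeta_n(w))+h(-2n-\zeta_n(w))=P(\zeta_n(w))+O(n^{-2})$$
uniformly on $S$. Thus $\widetilde F^{n+1}\to P\circ\Phi$ uniformly on $N$, and (iii) follows from \eqref{eq:P}.
\end{proof}

\begin{rem}\label{rem:order}
Suppose that $f$ has order less than $1/2$ and positive lower order. By \cite[Theorem 1.9 and Section 8]{RS12}, the fast escaping set $A(f)$ then contains the boundaries of a sequence of bounded domains exhausting $\C$. By \cite[Theorem 1.2]{RS12}, a Fatou component that meets $A(f)$ has its closure in $A(f)$. If an escaping wandering domain $U$ had a non-escaping boundary point, some $f^n(U)$ would cross one of these boundaries, and all of $\overline U$ would escape. So for these functions escaping wandering domains have no maverick points.
\end{rem}

\begin{rem}
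Lemma~\ref{lem:gather} uses compactness, and we do not know whether the Main Theorem holds for every set $\Xi$ of length zero.
\end{rem}

\end{document}
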